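\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quadratic algebras with one nonlinear syzygy]{Quadratic algebras with one nonlinear syzygy and logarithmically many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field, and for any integers $3\le m<n$, we construct a quadratic algebra of global dimension $m$ whose Yoneda algebra is generated in bidegree $(1,1)$ together with one class of bidegree $(m,n)$. Cassidy did this for $n=m+1$ with $3m$ generators. In that case we need at most $96\log_2m$, and we show that for almost all $m$ more than $(\log m/\log\log m)^{1/4}$ are necessary. The construction rests on Koszul algebras whose finite global dimension is exponential in their number of generators.
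\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a connected graded algebra over a field $\kk$, finitely generated in degree one. Its Yoneda algebra $\bigoplus_{i\le j}\Ext^{i,j}_A(\kk,\kk)$ is graded by cohomological degree $i$ and internal degree $j$, and $A$ is Koszul \cite{Priddy} when everything lies on the diagonal $i=j$. For a quadratic algebra, classes off the diagonal can only occur in bidegrees with $3\le i<j$. The following notion from \cite{Bac,PP} records how late the first of them appears.

\begin{defn}
The algebra $A$ is \emph{$m$-Koszul} if $\Ext_A^{i,j}(\kk,\kk)$ vanishes whenever $i<j\le m$.
\end{defn}

For each $m\ge3$, Cassidy \cite{Cas} constructed an $m$-Koszul quadratic algebra of global dimension $m$ with $\Ext^{m,m+1}\neq0$. His algebras answer a question of Green and Marcos \cite{GM} on $\delta$-Koszul algebras, that is, algebras with finitely generated Yoneda algebra and with each $\Ext^i$ concentrated in one internal degree $\delta(i)$. They have $3m$ generators when $m\ge5$, and he remarks that fewer might suffice. L\"u \cite{Lu} answered the same question with quiver algebras on $m$ vertices, again with a new generator in bidegree $(m,m+1)$. In characteristic zero, Roos \cite{Roos} had earlier found non-Koszul algebras on six commuting generators that are $m$-Koszul for arbitrarily large $m$, but these have infinite global dimension.

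In this paper we reach every admissible bidegree, and we do so with exponentially fewer generators. For any field and any $3\le m<n$, Theorem \ref{main} gives a quadratic algebra $C$ with these properties:
\begin{itemize}
\item[(1)] the only nonzero group off the diagonal is $\Ext_C^{m,n}(\kk,\kk)\cong\kk$;
\item[(2)] $\Ext^{i,i}_C(\kk,\kk)\ne0$ exactly when $i<m$;
\item[(3)] $C$ has at most $48\log_2m\cdot\min\{n-m+1,\ 48\log_2n\}$ generators.
\end{itemize}
Thus $C$ has global dimension $m$ and is $\delta$-Koszul, with $\delta(i)=i$ for $i<m$ and $\delta(m)=n$. For $n=m+1$ we recover all the conclusions of Cassidy's theorem with at most $96\log_2m$ generators.

In view of Roos's examples one might hope for a bounded number of generators. Theorem \ref{lower} shows that this is impossible. The least number $g(m)$ of generators compatible with Cassidy's conclusions tends to infinity, and for all $m$ outside a set of density zero
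\[
\Bigl(\frac{\log m}{\log\log m}\Bigr)^{1/4}<g(m)\le96\log_2m .
\]
So the true growth lies between two powers of $\log m$. We do not determine the exponent.

The main difficulty is to find small Koszul algebras of large finite global dimension. It was conjectured in \cite[Ch.~7, \S1]{PP} that a Koszul algebra of global dimension $m$ has at least $m$ generators. Iyudu and Shkarin \cite{IS} found a counterexample with three generators and global dimension four; see also \cite{DR}. Its tensor powers have global dimension $4/3$ times their number of generators, and we know of no earlier example with a larger ratio. Theorem \ref{clock} gives, for every $m\ge3$, a Koszul algebra of global dimension $m$ on at most $48\log_2m$ generators.

We write $M[-1]$ for a graded module with its degrees raised by one. We work with $\Tor^A_{i,j}=\Tor^A_{i,j}(\kk,\kk)$, the vector space dual of $\Ext_A^{i,j}(\kk,\kk)$. Let $A=\kk\langle V\rangle/(R)$ be quadratic, and put $X_i=V^{\otimes(i-1)}\otimes R\otimes V^{\otimes(k-i-1)}$ for $1\le i<k$. In internal degree $k$ and homological degree $p$, the normalized bar complex of $A$ is
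\begin{equation}\label{bar}
B_p=\bigoplus_{J\subseteq\{1,\dots,k-1\},\ |J|=k-p}V^{\otimes k}\Big/\sum_{i\in J}X_i ,
\end{equation}
and its differential is a signed sum of projections. This complex is additive in the collection $(V^{\otimes k};X_1,\dots,X_{k-1})$, and its top homology is $\bigcap_iX_i$. If some $X_i$ is zero, then it is the cone of an isomorphism and hence acyclic.

We use three standard facts from \cite[Chs.~1, 2]{PP}. The diagonal part of the Yoneda algebra is the quadratic dual $A^!$. A Koszul algebra is quadratic, and its dual is Koszul. Finally, by Backelin's theorem, $A$ is Koszul if and only if $X_1,\dots,X_{k-1}$ generate a distributive lattice for every $k$. Here a finite collection of subspaces generates a distributive lattice if and only if the ambient space has a basis such that each subspace is spanned by a part of it.

We say that $A$ is \emph{graded by words} in an alphabet $\Sigma$ if $V=\bigoplus_{a\in\Sigma}V_a$ and $R=\bigoplus_{a,b}R_{ab}$ with $R_{ab}\subseteq V_a\otimes V_b$. Then $A$, $A^!$ and the complex \eqref{bar} split into summands indexed by words $w$, whose length $|w|$ is the internal degree. We write $A_w$ and $\Tor_p^A(w)$ for the resulting components. A \emph{factor} of a word is a block of consecutive letters.

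\section{The algebra $T$}

Fix $K\ge1$ and let $Q=\{0,1\}^K$. We think of a string $q\in Q$ as the contents of a queue. A \emph{queue system} consists of a finite alphabet $\Sigma$, a set $\Theta\subseteq\Sigma\times\Sigma$ of \emph{allowed pairs}, and, for each $a\in\Sigma$, two binary strings $u_a,v_a$ of the same length, at least $1$ and at most $K$. The letter $a$ acts on the strings that begin with $u_a$ by
\[
(u_ay)\cdot a=y\,v_a .
\]
These are rules of the kind used in Post's normal systems \cite{Post}.

Let $w$ be a nonempty word. If every pair of consecutive letters of $w$ is allowed, let $Q_w$ be the set of $q\in Q$ for which $q\cdot w$ is defined. Otherwise put $Q_w=\emptyset$. Call $w$ \emph{runnable} if $Q_w\ne\emptyset$.

A \emph{head set} is the set of all strings in $Q$ with a given prefix, and a \emph{tail set} is the set of all strings with a given suffix. Single points and $Q$ itself are of both kinds. For $Z\subseteq Q$, let $F_k(Z)$ be the space of functions $Z\to\kk$ given by polynomials of degree at most $k$ in the $K$ coordinates. In particular $F_k(\emptyset)=0$.

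\begin{lemma}\label{head}
If $w$ is runnable, then $Q_w$ is a head set. For $Z\subseteq Q_w$, the map $q\mapsto q\cdot w$ is a bijection $Z\to Z\cdot w$ that identifies $F_k(Z\cdot w)$ with $F_k(Z)$ for all $k$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the concatenations of the strings $u_a$ and of the strings $v_a$ along $w$. If $|u|\le K$, then $Q_w$ consists of all strings $uy$, and $(uy)\cdot w=yv$. If $|u|>K$, then the only point of $Q_w$ is the string formed by the first $K$ digits of $u$. Both assertions follow in either case.
\end{proof}

The algebra of the queue system is
\[
T=\kk\oplus\bigoplus_wT_w,\qquad T_w=F_{|w|}(Q_w),
\]
where $T_w$ has degree $|w|$. The product of $f\in T_w$ and $f'\in T_{w'}$ is the function
\[
(ff')(q)=f(q)\,f'(q\cdot w),\qquad q\in Q_{ww'} .
\]
By Lemma \ref{head} this lies in $T_{ww'}$, and the product is clearly associative. The same lemma shows that $T_aT_w$ is spanned by the pointwise products of $F_1(Q_{aw})$ with $F_{|w|}(Q_{aw})$, so $T_aT_w=T_{aw}$. Hence $T$ is generated in degree one. Note that
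\begin{equation}\label{dims}
\dim T_a=K-|u_a|+1,\qquad T_w\neq0\iff w\text{ is runnable}.
\end{equation}

\begin{rmk}
The queue has $2^K$ states, yet each letter contributes at most $K$ generators. We prove that $T$ is Koszul by the method of Koszul filtrations, due to Conca, Trung and Valla \cite{CTV} and adapted to noncommutative algebras by Piontkovski \cite{Pio}. As in \cite{CTV,Pol}, the ideals are vanishing ideals of finite sets of points. The method applies here because reading from a queue fixes a prefix, while writing to it fixes a suffix.
\end{rmk}

For $\Delta\subseteq\Sigma$ and $Y\subseteq Q$, let $I(\Delta,Y)$ be the span of those $f\in T_w$ such that either $w$ begins with a letter outside $\Delta$, or $f$ vanishes on $Y\cap Q_w$. This is a right ideal, with quotient
\[
M(\Delta,Y)=\kk\oplus\bigoplus_{w\text{ begins in }\Delta}F_{|w|}(Y\cap Q_w).
\]

\begin{lemma}\label{filtration}
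If $Y$ is a tail set, then $I(\Delta,Y)$ has a finite filtration by graded right ideals whose nonzero factors have the form $M(\Delta',Y')[-1]$ with $Y'$ a tail set.
\end{lemma}

\begin{proof}
Choose a point of $Y$. For $0\le i\le K$ let $Y_i$ be the set of strings that agree with this point in the last $i$ places, and put $Y_{K+1}=\emptyset$. Then $Y$ is one of the $Y_i$. For a letter $a$, consider the right ideals
\[
J^a_i=\bigoplus_{w\text{ begins with }a}\{f\in T_w: f\text{ vanishes on }Y_i\cap Q_w\}.
\]
They form a chain $0=J^a_0\subseteq\dots\subseteq J^a_{K+1}=T_aT$, and $I(\Delta,Y)$ is the direct sum over $a$ of one member of each chain. It therefore suffices to identify $J^a_{i+1}/J^a_i$.

Let $Y^*=Y_i\setminus Y_{i+1}$, which is a tail set. Let $w$ begin with $a$, and put $k=|w|$ and $Z=Y_i\cap Q_w$. The $w$-component of $J^a_{i+1}/J^a_i$ is the space of $f\in F_k(Z)$ that vanish on $Z\cap Y_{i+1}$. We claim that restriction maps this space isomorphically onto $F_{k-1}(Y^*\cap Q_w)$.

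This is clear if $Z$ has at most one point. Otherwise $Z$, being the intersection of a head set with $Y_i$, is a subcube whose free coordinates form a nonempty interval ending at position $K-i$. Let $\varphi$ be whichever of $q_{K-i}$ and $1-q_{K-i}$ equals $1$ on $Y^*$. Every function on $Z$ is uniquely of the form $f=f_0+\varphi f_1$, with $f_0$ and $f_1$ multilinear polynomials in the other free coordinates. It belongs to $F_k(Z)$ exactly when $\deg f_0\le k$ and $\deg f_1\le k-1$. It vanishes on $Z\cap Y_{i+1}$ exactly when $f_0=0$, and then its restriction to $Y^*\cap Q_w$ is $f_1$. This proves the claim.

Restriction commutes with right multiplication, so as right modules
\begin{equation}\label{factor}
J^a_{i+1}/J^a_i\cong\bigoplus_{w\text{ begins with }a}F_{|w|-1}(Y^*\cap Q_w).
\end{equation}
If $Y^*\cap Q_a$ is empty, this is zero. Otherwise $Y^*\cap Q_a$ consists of all strings $u_ay$ in which $y$ has a given suffix. Hence $Y'=(Y^*\cap Q_a)\cdot a$ is a tail set. Put $\Delta'=\{b:(a,b)\in\Theta\}$.

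The summand of \eqref{factor} for $w=a$ is $\kk$. The summand for $w=aw'$ is zero unless $w'$ begins in $\Delta'$. In that case $q\mapsto q\cdot a$ maps $Y^*\cap Q_w$ onto $Y'\cap Q_{w'}$, and Lemma \ref{head} identifies the summand with $F_{|w'|}(Y'\cap Q_{w'})$. These identifications respect the right action of $T$. Thus \eqref{factor} is $M(\Delta',Y')[-1]$.
\end{proof}

\begin{lemma}\label{koszul}
The algebra $T$ of any queue system is Koszul.
\end{lemma}

\begin{proof}
We show by induction on $p$ that $\Tor^T_p(M(\Delta,Y),\kk)$ is concentrated in degree $p$, for all $\Delta$ and all tail sets $Y$. This is clear for $p=0$. For $p\ge1$ the group embeds in $\Tor^T_{p-1}(I(\Delta,Y),\kk)$, which is concentrated in degree $p$ by Lemma \ref{filtration} and the inductive hypothesis. Now take $\Delta=\emptyset$, for which $M(\Delta,Y)=\kk$.
\end{proof}

We next describe a queue system that counts in binary. Let $h\ge2$ and $K=2h$. The \emph{counter} has eight letters $a=(\ve,b,c)\in\{0,1\}^3$, with
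\[
u_a=(\ve,\,b),\qquad v_a=(1-\ve,\ b+c\bmod2).
\]
The letter $(\ve',b',c')$ is allowed after $(\ve,b,c)$ in the following two cases:
\begin{equation}\label{allowed}
\ve'=\ve\text{ and }c'=bc;\qquad\qquad \ve'\neq\ve,\ \ bc=0\text{ and }c'=1 .
\end{equation}
Here $b$ is a digit, $c$ is a carry, and a change in $\ve$ marks the start of a number. A word $a_1\cdots a_k$ is runnable exactly when its consecutive pairs are allowed and $u_{a_{i+h}}=v_{a_i}$ for all $i\le k-h$.

The counter is \emph{deterministic}: given the previous letter and the contents of the queue, at most one letter can come next. Indeed, the queue determines $\ve'$ and $b'$, and then \eqref{allowed} determines $c'$.

\begin{lemma}\label{counter}
The greatest length of a runnable word of the counter is $L_h=h(2^h+1)$.
\end{lemma}

\begin{proof}
Start with $h$ letters $(0,0,0)$. Then, for $j=0,\dots,2^h-1$, append a block of $h$ letters in which $\ve\equiv j+1\pmod 2$, the $b$'s are the binary digits of $j$ with the least significant first, and the $c$'s are the carries that arise in adding $1$ to $j$, starting with $c=1$. This word is runnable and has length $L_h$.

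Suppose that a word with letters $(\ve_i,b_i,c_i)$ is runnable and has length $k>L_h$. Call $i\ge2$ a \emph{break} if $\ve_i\ne\ve_{i-1}$. Since $\ve_{i+h}=1-\ve_i$, there is a break $s\le h+1$, and for $2\le i\le k-h$ the position $i+h$ is a break if and only if $i$ is. Let $s+e$ be the first break after $s$, so that $1\le e\le h$.

For $0\le j\le2^e-1$ we have $s+jh+e\le L_h+1\le k$. Hence $s+jh$ and $s+jh+e$ are consecutive breaks. Put
\[
\beta_j=\sum_{i=0}^{e-1}2^i\,b_{s+jh+i}.
\]
By \eqref{allowed}, the $c$'s in these $e$ positions are the carries that arise in adding $1$ to $\beta_j$, and no carry leaves the last position. Therefore $\beta_j\le2^e-2$ for all these $j$, and $\beta_{j+1}=\beta_j+1$ for $j<2^e-1$. The second statement gives $\beta_{2^e-1}\ge2^e-1$, which contradicts the first.
\end{proof}

\begin{defn}
Let $d\ge1$. A \emph{clock of length $d$} is a Koszul algebra $E$, graded by words in $\{\ell,x,r\}$, such that
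\begin{itemize}
\item[(a)] $V_\ell$ and $V_r$ are one-dimensional, spanned by generators that we also call $\ell$ and $r$;
\item[(b)] $\Tor^E(w)=0$ unless $w$ is a factor of $\ell x^dr$;
\item[(c)] $\Tor^E(\ell x^dr)$ is one-dimensional.
\end{itemize}
\end{defn}

A clock of length $d$ has global dimension $d+2$, and by (b) its only relations are $R_{\ell x}$, $R_{xx}$ and $R_{xr}$. The simplest example is the monomial algebra on $\ell=y_0,y_1,\dots,y_d,y_{d+1}=r$ with relations $y_iy_{i+1}$.

\begin{thm}\label{clock}
For every $d\ge1$ there is a clock of length $d$ with at most $48\log_2(d+2)$ generators. In particular, for every $m\ge3$ there is a Koszul algebra of global dimension $m$ with at most $48\log_2m$ generators.
\end{thm}

\begin{proof}
For $d\le13$ use the monomial clock, so assume $d\ge14$. We have $L_2=10$ and $L_{h+1}<3L_h$ for $h\ge2$. Hence there is an $h\ge2$ with $L+4\le d\le3L+2$, where $L=L_h$. Write
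\[
d=d_1+d_2+d_3+2,\qquad d_1=L,\qquad 1\le d_2,d_3\le L .
\]
Let $W$ be a runnable word of the counter of length $L$, and run it from a point of $Q_W$. Let $W_i$ consist of its last $d_i$ letters. Let $q^{(i)}$ be the contents of the queue just before $W_i$ starts, and let $q^{(4)}$ be the contents at the end.

Form a queue system from three disjoint copies of the counter and four \emph{reset letters} $\gamma_0,\dots,\gamma_3$, where
\[
u_{\gamma_i}=q^{(4)},\qquad v_{\gamma_i}=q^{(i+1)} .
\]
Regard $W_i$ as a word in the $i$th copy. The allowed pairs are those within each copy, together with $(\gamma_{i-1},\text{first letter of }W_i)$ and $(\text{last letter of }W_i,\gamma_i)$ for $i=1,2,3$. Then
\[
G=\gamma_0W_1\gamma_1W_2\gamma_2W_3\gamma_3
\]
is runnable, has length $d+2$, and $Q_G$ is a single point.

We claim that a runnable word beginning with a reset letter is a factor of $G$. After $\gamma_{i-1}$ the queue holds $q^{(i)}$ and the next letter is prescribed. By determinism, the word follows $W_i$ for as long as it stays in the $i$th copy. Call the pair (previous letter, contents of the queue) the state. No counter letter can follow the final state of $W$, by Lemma \ref{counter}, whereas one does follow each earlier state. So the earlier states differ from the final one. Since $\gamma_i$ can follow only the final state, it can occur only at the end of $W_i$, and nothing else can occur there. Nothing follows $\gamma_3$. This proves the claim.

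Give $\gamma_0$ the type $\ell$, give $\gamma_3$ the type $r$, and give all other letters the type $x$. Nothing precedes $\gamma_0$. A runnable word consists of at most $L=d_1$ letters from one copy of the counter, followed by a possibly empty factor of $G$ that begins with a reset letter. It follows that the type of a runnable word is a factor of $\ell x^dr$, and that $G$ is the only runnable word of type $\ell x^dr$.

Let $T$ be the algebra of this system, graded by types, and let $E=T^!$. By Lemma \ref{koszul} the algebra $E$ is Koszul, and $\Tor^E(w)$ is dual to $T_w$. By \eqref{dims} and the previous paragraph, $E$ is a clock of length $d$. It has $24(2h-1)+4$ generators, and this is less than $48\log_2d$ because $2^h<d$.
\end{proof}

\section{The algebra $C$}

We obtain $C$ from clocks by two operations.

Let $E$ be a clock, and let $\Gamma$ be a finite quiver with two marked vertices $s$ and $t$. The algebra $E\boxtimes\Gamma$ is the connected quadratic algebra generated by $\ell$, $r$, a copy $V^i=\{v^i:v\in V_x\}$ of $V_x$ for each vertex $i$, and an element $z_\alpha$ for each arrow $\alpha$. Its relations are:
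\begin{itemize}
\item the copy of $R_{xx}$ in $V^i\otimes V^i$, for each vertex $i$;
\item the copies of $R_{\ell x}$ in $\ell\otimes V^s$ and of $R_{xr}$ in $V^t\otimes r$;
\item $v^iz_\alpha-z_\alpha v^j$, for each arrow $\alpha\colon i\to j$ and each $v\in V_x$.
\end{itemize}
It is graded by words in $\{\ell,x,r\}$ if we give all the $V^i$ and all the $z_\alpha$ the type $x$.

Next let $D$ and $E'$ be quadratic algebras graded by words in the same alphabet, with generators $U_a$ and $U'_a$ and relations $P_{ab}$ and $P'_{ab}$. The algebra $D\bullet E'$ has generators $\bigoplus_aU_a\otimes U_a'$. Its relations are the spaces $P_{ab}\otimes P'_{ab}$, placed in $(U_a\otimes U'_a)\otimes(U_b\otimes U'_b)$ by exchanging the middle factors. This is a word-graded form of Manin's black product \cite{Manin}, the quadratic dual of the Segre product.

Now fix $3\le m<n$. Let $E$ and $E'$ be the clocks of lengths $m-2$ and $n-2$ given by Theorem \ref{clock}. Let $\Gamma_1$ be a directed path with $n-m$ arrows from $s$ to $t$, and let $\Gamma_2$ consist of one vertex $s=t$ and one loop. Put
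\[
C_1=E\boxtimes\Gamma_1,\qquad C_2=(E\boxtimes\Gamma_2)\bullet E',
\]
and let $C$ be whichever of the two has fewer generators.

\begin{rmk}
For $m=3$ the algebra $E\boxtimes\Gamma_2$ is $\kk\langle\ell,v,z,r\rangle/(\ell v,\ vz-zv,\ vr)$, which appears in \cite[Example 5.2]{CS}. The device of moving a generator past a commuting variable, to be annihilated at both ends, is that of this example. For small $m$ it is better to take the monomial clock for $E$. With $n=m+1$, the algebra $C_1$ then has $2m-1$ generators, which improves on \cite{Cas} for every $m\ge3$.
\end{rmk}

\begin{lemma}\label{quiver}
Let $E$ be a clock of length $d$, let $D=E\boxtimes\Gamma$, and let $w$ be a nonempty word.
\begin{itemize}
\item[(a)] If $w$ is not of the form $\ell x^jr$, then $\Tor^D_p(w)=0$ unless $p=|w|\le d+1$.
\item[(b)] If $w=\ell x^jr$, then $\Tor_p^D(w)=0$ for $p\neq d+2$, and $\dim\Tor^D_{d+2}(w)$ is the number of paths of length $j-d$ from $s$ to $t$.
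\end{itemize}
\end{lemma}

\begin{proof}
Add two vertices $\mathrm{in}$ and $\mathrm{out}$ to $\Gamma$. Regard $\ell$ as an arrow $\mathrm{in}\to s$, the generator $r$ as an arrow $t\to\mathrm{out}$, the elements of $V^i$ as loops at $i$, and $z_\alpha$ as the arrow $\alpha$. Paths are composed from left to right. Each defining relation of $D$ is a combination of paths with a common source and a common target.

Consequently the collection of subspaces underlying \eqref{bar} splits as a direct sum, according to the set of positions at which consecutive generators fail to compose. If $i$ is such a position, then $X_i$ is zero in that summand, and the summand is acyclic. So only composable tensors contribute, and we may assume that $w$ is one of $x^j$, $\ell x^j$, $x^jr$ and $\ell x^jr$.

Let $H_0=\kk\langle V_x\rangle/(R_{xx})$. Then $M_0=\bigoplus_jE_{\ell x^j}$ is a right $H_0$-module and $N_0=\bigoplus_jE_{x^jr}$ is a left $H_0$-module. Let $\kk\Gamma$ be the path algebra, with vertex idempotents $e_i$ spanning a subalgebra $S$. Modulo the relations, the paths of types $x^j$, $\ell x^j$ and $x^jr$ span respectively
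\[
H=H_0\otimes\kk\Gamma,\qquad M=M_0\otimes e_s\kk\Gamma,\qquad N=N_0\otimes\kk\Gamma e_t .
\]
The paths of type $\ell x^jr$ span $M\otimes_HN$, because there is no relation of type $\ell r$.

Let $H_+$ be the part of $H$ of positive degree. With tensor products taken over $S$, the composable part of the bar complex and its homology in degree $p\geq1$ are as follows:
\[
\begin{array}{lll}
\text{words}&\text{term in degree }p&\text{homology}\\[3pt]
x^j&H_+^{\otimes p}&\Tor^H_p(S,S)\\[2pt]
\ell x^j&M\otimes H_+^{\otimes(p-1)}&\Tor^H_{p-1}(M,S)\\[2pt]
x^jr&H_+^{\otimes(p-1)}\otimes N&\Tor^H_{p-1}(S,N)\\[2pt]
\ell x^jr&M\otimes H_+^{\otimes(p-2)}\otimes N\quad(p\ge2)&\Tor^H_{p-2}(M,N)\quad(p\ge3).
\end{array}
\]
In the last row the term in degree $1$ is $M\otimes_HN$, so there is no homology in degrees $1$ and $2$.

Apply this first to the quiver with one vertex and no arrows, for which $D=E$. Since $E$ is a clock, we obtain three facts.
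\begin{itemize}
\item $\Tor_p^{H_0}(\kk,\kk)$ lies in internal degree $p$ and vanishes for $p>d$.
\item $\Tor^{H_0}_{p-1}(M_0,\kk)$ and $\Tor^{H_0}_{p-1}(\kk,N_0)$ lie in internal degree $p$ and vanish for $p>d+1$.
\item For $p\ge3$, the group $\Tor^{H_0}_{p-2}(M_0,N_0)$ vanishes unless $p=d+2$, when it is one-dimensional of internal degree $d+2$.
\end{itemize}
For general $\Gamma$, the modules $e_s\kk\Gamma$ and $\kk\Gamma e_t$ are projective over $\kk\Gamma$. The K\"unneth formula therefore gives
\begin{align*}
\Tor^H(S,S)&=\Tor^{H_0}(\kk,\kk)\otimes\Tor^{\kk\Gamma}(S,S),\\
\Tor^H(M,S)&=\Tor^{H_0}(M_0,\kk),\qquad\Tor^H(S,N)=\Tor^{H_0}(\kk,N_0),\\
\Tor^H(M,N)&=\Tor^{H_0}(M_0,N_0)\otimes e_s\kk\Gamma e_t ,
\end{align*}
where $e_s\kk\Gamma e_t$ has homological degree zero and is graded by path length. As $\Tor^{\kk\Gamma}(S,S)$ lies in bidegrees $(0,0)$ and $(1,1)$, the first two lines give (a). The third gives (b).
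\end{proof}

The next lemma adapts the lattice proof that Segre products preserve Koszulity \cite{BF} to the case where only one factor is Koszul.

\begin{lemma}\label{black}
If $E'$ is Koszul, then for every nonempty word $w$ and every $p$,
\[
\Tor_p^{D\bullet E'}(w)\cong\Tor_p^D(w)\otimes\Tor^{E'}_{|w|}(w).
\]
\end{lemma}

\begin{proof}
Let $(U_w;X_i)$ and $(U'_w;X'_i)$ be the collections of subspaces that $D$ and $E'$ attach to $w$. The collection for $D\bullet E'$ is $(U_w\otimes U'_w;X_i\otimes X'_i)$. The $X'_i$ generate a distributive lattice, since $(U'_w;X'_i)$ is a direct summand of a distributive collection. Choose a basis of $U'_w$ such that each $X'_i$ is spanned by a part of it.

The collection for $D\bullet E'$ is then a direct sum, with one summand $U_w\otimes f$ for each basis vector $f$. If $f\notin X'_i$ for some $i$, the $i$th subspace of this summand is zero, and its complex is acyclic. If $f$ lies in every $X_i'$, the summand is a copy of $(U_w;X_i)$. The basis vectors of the second kind form a basis of $\bigcap_iX_i'=\Tor^{E'}_{|w|}(w)$.
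\end{proof}

\begin{thm}\label{main}
Let $\kk$ be any field and let $3\le m<n$. The quadratic algebra $C$ has at most
\[
48\log_2m\cdot\min\{n-m+1,\ 48\log_2n\}
\]
generators. The group $\Ext^{m,n}_C(\kk,\kk)$ is one-dimensional, all other groups $\Ext_C^{i,j}(\kk,\kk)$ with $i\ne j$ vanish, and $\Ext^{i,i}_C(\kk,\kk)\ne0$ exactly when $i<m$. Consequently $C$ has global dimension $m$, it is $(n-1)$-Koszul but not Koszul, and its Yoneda algebra is minimally generated in bidegrees $(1,1)$ and $(m,n)$.
\end{thm}

\begin{proof}
We prove the homological statements for both $C_1$ and $C_2$, using Lemma \ref{quiver} with $d=m-2$. Words not of the form $\ell x^jr$ contribute only to diagonal bidegrees $(p,p)$ with $p\le m-1$. For $C_1$ this is Lemma \ref{quiver}(a), and for $C_2$ it then follows from Lemma \ref{black}.

Consider $w=\ell x^jr$. The quiver $\Gamma_1$ has exactly one path from $s$ to $t$, of length $n-m$. So for $C_1$ the only contribution comes from $j=n-2$, and it is one-dimensional in bidegree $(m,n)$. The quiver $\Gamma_2$ has one path of each length. So $\Tor^{E\boxtimes\Gamma_2}(w)$ is one-dimensional, in homological degree $m$, for every $j\ge m-2$. On the other hand $\Tor^{E'}(w)$ vanishes unless $j=n-2$, when it is one-dimensional. By Lemma \ref{black}, $C_2$ also has a single class from these words, in bidegree $(m,n)$.

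Thus the minimal resolution of $\kk$ has length $m$. Its terms of homological degree $i<m$ are nonzero, so $\Ext_C^{i,i}(\kk,\kk)\neq0$ for these $i$. The diagonal subalgebra is $C^!$, which is generated in bidegree $(1,1)$, and the class of bidegree $(m,n)$ spans a complement to it.

Finally, let $\nu$ and $\nu'$ be the numbers of generators of type $x$ in $E$ and $E'$. Theorem \ref{clock} gives $\nu+2\le48\log_2m$ and $\nu'+2\le48\log_2n$. The algebra $C_1$ has
\[
(n-m+1)\nu+(n-m)+2\le(n-m+1)(\nu+2)
\]
generators, and $C_2$ has $(\nu+1)\nu'+2\le(\nu+2)(\nu'+2)$.
\end{proof}

\begin{rmk}
In positive homological degrees, $\Tor$ of a free product of quadratic algebras is the direct sum of the groups for the factors, because a mixed word has some $X_i=0$. Free products of the algebras $C$ therefore realize any finitely supported table of dimensions $\dim\Ext^{i,j}$, $3\le i<j$, as the entire off-diagonal cohomology of a quadratic algebra of finite global dimension.
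\end{rmk}

\section{The function $g$}

Fix the field $\kk$. For $m\ge3$, say that a quadratic algebra has \emph{type $m$} if it is $m$-Koszul, has global dimension $m$, and has $\Ext^{m,m+1}\ne0$. These are the conclusions of the main theorem of \cite{Cas}. Let $g(m)$ be the least number of generators of a quadratic $\kk$-algebra of type $m$. Theorem \ref{main} gives $g(m)\le96\log_2m$.

Let $V$ have dimension $N\ge2$ over the algebraic closure of $\kk$. For $\rho\in\operatorname{End}(V\otimes V)$, let $A(\rho)$ be the quadratic algebra whose space of relations is the image of $\rho$. Let $r_2(\rho)$ be the rank of $\rho$, and let $r_3(\rho)$ be the rank of
\[
(\rho\otimes1,\ 1\otimes\rho)\colon V^{\otimes3}\oplus V^{\otimes3}\to V^{\otimes3}.
\]
A \emph{piece} is an irreducible component of a locus on which $r_2$ and $r_3$ take given values.

The first lemma is a form of Drinfeld's Koszul deformation principle \cite{Dr}, which Polishchuk and Positselski \cite[Ch.~6]{PP} used to show that Koszul algebras on $N$ generators have only finitely many Hilbert series. We include a proof of the form we need.

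\begin{lemma}\label{deform}
Let $X$ be a piece and let $k\ge3$. The set $O_k$ of $\rho\in X$ for which $A(\rho)$ is $k$-Koszul is open in $X$. The dimensions of $A(\rho)_j$ for $j\le k$ and of $\Tor^{A(\rho)}_{k,k}$ are constant on $O_k$.
\end{lemma}

\begin{proof}
We use induction on $k$. We have $O_3=X$, and the dimensions in question are determined by $r_2$ and $r_3$.

Let $k\ge4$. We may assume that $O_{k-1}$ is nonempty, and hence irreducible. Over it the spaces $A(\rho)_j$ with $j<k$ form vector bundles. So do the terms $B_2,\dots,B_k$ of \eqref{bar}, and the differentials $\partial_p\colon B_p\to B_{p-1}$ for $3\le p\le k$ are bundle maps. For a quadratic algebra $\Tor_{1,k}=\Tor_{2,k}=0$. Therefore $O_k$ is the subset of $O_{k-1}$ where
\[
\rank\partial_p+\rank\partial_{p+1}=\rank B_p\qquad\text{for }3\le p\le k-1 .
\]
The left side never exceeds the right, and each $\partial_p$ attains its greatest rank on a dense open set. So $O_k$ is either empty or equal to the open set where all of $\partial_3,\dots,\partial_k$ have their greatest ranks. The remaining assertions follow, since $A(\rho)_k\cong\operatorname{coker}\partial_3$ and $\Tor_{k,k}=\ker\partial_k$.
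\end{proof}

\begin{lemma}\label{two}
A piece contains algebras of at most two different types.
\end{lemma}

\begin{proof}
Suppose that $\rho$ and $\rho'$ lie in a piece $X$ and give algebras of types $m$ and $m'\ge m+2$.

The minimal resolution of the trivial module over $A(\rho')$ has a generator of bidegree $(m',m'+1)$. By minimality it has one of bidegree $(m'-1,j)$ for some $j\le m'$, and $m'$-Koszulity forces $j=m'-1$. The diagonal of the Yoneda algebra is generated in degree one, so $\Tor_{m+1,m+1}\ne0$ at $\rho'$. Since $\rho'\in O_{m+1}$, Lemma \ref{deform} shows that $\Tor_{m+1,m+1}\neq0$ on a nonempty open subset of $X$.

However, $\Tor_{m+1,m+1}$ is the kernel of the map $B_{m+1}\to B_m$ in internal degree $m+1$. This is a map of vector bundles on all of $X$, because $r_2$ is constant. The kernel is zero at $\rho$, since $A(\rho)$ has global dimension $m$, and so it is zero on a nonempty open subset. This contradicts the irreducibility of $X$.
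\end{proof}

\begin{thm}\label{lower}
For any field and any $N\ge2$, at most $N^{4N^4}$ integers $m$ satisfy $g(m)\le N$. Hence $g(m)\to\infty$, and
\[
g(m)>\Bigl(\frac{\log m}{\log\log m}\Bigr)^{1/4}
\]
for all $m$ outside a set of density zero.
\end{thm}

\begin{proof}
The type of an algebra is unchanged if we extend the field or add generators that occur in no relation. So each $m$ with $g(m)\le N$ is the type of some $A(\rho)$, and by Lemma \ref{two} it suffices to count pieces.

A closed subset of affine $e$-space defined by polynomials of degree at most $t\geq 1$ has at most $t^e$ irreducible components. To see this, impose the equations one at a time. By B\'ezout's inequality, the sum of $\deg(Z)\,t^{\dim Z}$ over the components $Z$ never increases.

There are at most $(N^2+1)(N^3+1)$ possible pairs $(r_2,r_3)$. The locus for each pair is open in a closed subset of affine $N^4$-space defined by minors of degree at most $N^3$. Hence the number of types is at most
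\[
2(N^2+1)(N^3+1)N^{3N^4}\le N^{4N^4}.
\]

For the last assertion let $M$ be large, and let $N$ be the integer part of $(\log M/\log\log M)^{1/4}$. The function $\log m/\log\log m$ increases for $m\ge16$. So every $m$ with $16\le m\le M$ that violates the stated inequality has $g(m)\le N$. The logarithm of the number of such $m$ is at most
\[
N^4\log(N^4)\le\log M-\frac{\log M\,\log\log\log M}{\log\log M},
\]
and therefore that number is $o(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bac} J. Backelin, \emph{A distributiveness property of augmented algebras and some related homological results}, Ph.D. thesis, Stockholm University, 1982.

\bibitem{BF} J. Backelin and R. Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. \textbf{30} (1985), 85--97.

\bibitem{Cas} T. Cassidy, \emph{Quadratic algebras with Ext algebras generated in two degrees}, arXiv:0903.0344.

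\bibitem{CS} T. Cassidy and B. Shelton, \emph{PBW-deformation theory and regular central extensions}, arXiv:math/0603375.

\bibitem{CTV} A. Conca, N. V. Trung and G. Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. \textbf{89} (2001), 201--216.

\bibitem{DR} V. Dotsenko and S. Roy Chowdhury, \emph{Anick resolution and Koszul algebras of finite global dimension}, arXiv:1605.06983.

\bibitem{Dr} V. G. Drinfeld, \emph{On quadratic commutation relations in the quasiclassical case}, Selecta Math. Soviet. \textbf{11} (1992), 317--326.

\bibitem{GM} E. L. Green and E. N. Marcos, \emph{$\delta$-Koszul algebras}, Comm. Algebra \textbf{33} (2005), 1753--1764.

\bibitem{IS} N. Iyudu and S. Shkarin, \emph{Two problems from the Polishchuk and Positselski book on quadratic algebras}, J. Noncommut. Geom. \textbf{12} (2018), 255--278.

\bibitem{Lu} J.-F. L\"u, \emph{On an example of $\delta$-Koszul algebras}, arXiv:1109.3760.

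\bibitem{Manin} Yu. I. Manin, \emph{Some remarks on Koszul algebras and quantum groups}, Ann. Inst. Fourier \textbf{37} (1987), no.~4, 191--205.

\bibitem{Pio} D. I. Piontkovski, \emph{Koszul algebras and their ideals}, Funct. Anal. Appl. \textbf{39} (2005), 120--130.

\bibitem{Pol} A. Polishchuk, \emph{Koszul configurations of points in projective spaces}, arXiv:math/0412441.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series, vol.~37, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Post} E. L. Post, \emph{Formal reductions of the general combinatorial decision problem}, Amer. J. Math. \textbf{65} (1943), 197--215.

\bibitem{Priddy} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem{Roos} J.-E. Roos, \emph{Commutative non-Koszul algebras having a linear resolution of arbitrarily high order. Applications to torsion in loop space homology}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 1123--1128.

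\end{thebibliography}

\end{document}
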